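# A short proof of Fukaya's Gromov–Hausdorff convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya proved that the filtered $A_\infty$ categories of a Hofer–Cauchy sequence of tuples of Lagrangians converge, in the Gromov–Hausdorff infinite distance, to a unital completed DG category that is unique up to equivalence. We give a short proof. The objects of the limit are limits of Yoneda modules, so composition and strict units need no construction. The higher homotopies required by the infinite distance come from a closed formula instead of new moduli spaces. From Floer theory we use only two earlier results about finite sets of Lagrangians.

## 1. Introduction

Let $(X,\omega)$ be compact or tame. A *Lagrangian* is a compact immersed Lagrangian with clean self-intersection, equipped with a relative spin structure for a fixed background datum. A set of Lagrangians is *transversal* if any two distinct members are. Put
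$$d_{\rm Hof}(L,L')=\inf\{\|\varphi\|_{\rm Hof}:\varphi(L)=L'\}\in[0,\infty].$$
Let $\mathfrak{Lag}^K$ be the space of $K$-tuples of Lagrangians with the maximum distance, $\overline{\mathfrak{Lag}^K}$ its completion, and $\mathfrak{Lag}^K_{\rm trans}$ the subset of transversal tuples. A transversal tuple $\mathbf L$ has a gapped unital filtered $A_\infty$ category $\mathfrak F(\mathbf L)$.

**Main Theorem** (Fukaya [F21, Theorem 1.3 and Corollary 1.4]). *To each $x\in\overline{\mathfrak{Lag}^K}$ one can associate a unital completed DG category $\mathscr D_x$ with the following properties.*

1. *If $\mathbf L^n\in\mathfrak{Lag}^K_{\rm trans}$ is a Cauchy sequence with limit $x$, then $d_{{\rm GH},\infty}(\mathfrak F(\mathbf L^n),\mathscr D_x)\to0$.*
2. *The limit $\mathscr D_x$ is unique up to equivalence: it does not depend on the sequence, the almost complex structure, or any other choice.*
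3. *$d_{{\rm GH},\infty}(\mathscr D_x,\mathscr D_{x'})\le d_{\rm Hof}(x,x')$.*

Parts 1 and 2 are Theorem 1.3 of [F21] and are proved in §§3–6. Part 3 is Corollary 1.4 and is proved in §7. Part 2 is uniqueness in the sense established in [F21, §15]. In §8 we show that convergence in $d_{{\rm GH},\infty}$ alone cannot determine the limit.

**Previous work.** The only earlier proof I know is Fukaya's. Several related results are known.

- Completeness of interleaving distances on *objects* was proved with telescopes by Asano–Ike [AI] and Guillermou–Viterbo [GV], and over the Novikov ring by Ike–Kuwagaki [IK, Theorem 8.8]. Lemma 5 below is their argument.
- Interleavings of filtered modules are studied in [BCZ, ABC].
- Abouzaid–Groman–Varolgunes [AGV] construct Fukaya categories over the Novikov ring without assuming that the Lagrangians are transversal. They treat tautologically unobstructed Lagrangians, in settings where classical regularity methods apply.

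**What is new.** The main contribution is the proof, which replaces the steps of [F21] as follows.

| In [F21] | Here |
|---|---|
| Functors with energy loss, limits of bar constructions, reduced cobar constructions, homotopy units (§§4–8, 10, 11, 13) | A mapping telescope (Lemma 5) |
| Amalgamated categories and triangle inequalities for the infinite distances (§§9, 12) | Comparison inside one module category, and a mapping cylinder (Lemmas 2–4) |
| Compatible Kuranishi data and pseudo-isotopies along the sequence (§15) | An algebraic passage from finite to countable sets (Lemma 6) |
| An infinite hierarchy of parametrized moduli spaces (§16) | One formula (Lemma 1) |

Two statements also appear to be new. One is an intrinsic characterization of the limit (Theorem 8). The other is that Fukaya's infinite distance between objects is at most four times the ordinary one in every DG category, and that the factor tends to $1$ along finely subdivided paths (Lemmas 1 and 9). The proof uses the definitions of [F21] but none of its results.

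## 2. Definitions and inputs

### Conventions

Let $\Lambda_0$ be the Novikov ring over $\mathbb R$, with maximal ideal $\Lambda_+$ and fraction field $\Lambda$. Gradings are by $\mathbb Z$ or $\mathbb Z/2m$.

A *lattice* is a torsion-free $\Lambda_0$-module $V$ in which $v(z)=\max\{\lambda:z\in T^\lambda V\}$ exists for every $z\neq0$. The valuation $v$ extends to $V_\Lambda=V\otimes\Lambda$, and $\Lambda_0$-linear maps do not decrease it. Sums and products of lattices are lattices, and so is $\operatorname{Hom}(U,V)$ when $V$ is one.

A *category* is a strictly unital uncurved $A_\infty$ category over $\Lambda_0$ whose morphism spaces are lattices. A *functor* is an $A_\infty$ functor that is unital on cohomology. DG functors are strict and unital. As in [F21], products of morphisms are written from left to right. A *natural isomorphism* is a closed degree $0$ pre-natural transformation $\theta=(\theta_0,\theta_1,\dots)$ with every $\theta_0(a)$ invertible in $H^0$. We write $\simeq$ for natural isomorphism.

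We regard a DG category as the finite part of its $T$-adic completion. That completion is a completed DG category in Fukaya's sense. A nonzero unit has $v(e)=0$, since $e=e^2$.

### Distances between objects

In a $\Lambda_0$-linear category, $f:a\to b$ is an *$\epsilon$-isomorphism* if it has an *$\epsilon$-inverse* $g$, meaning $fg=T^\epsilon e_a$ and $gf=T^\epsilon e_b$.

If two of $f,g,fg$ are an $\alpha$- and a $\beta$-isomorphism, the third is an $(\alpha+\beta)$-isomorphism. For example, if $g$ is an $\alpha$-isomorphism and $w$ is a $\beta$-inverse of $fg$, then $T^\alpha gw$ is an $(\alpha+\beta)$-inverse of $f$.

We apply these terms to closed degree $0$ morphisms through their classes in $H^0$. Fukaya's *Hofer distance* between objects is
$$\rho(a,b)=\inf\{\epsilon:\text{there is an $\epsilon$-isomorphism }a\to b\}.$$
It is a pseudometric, and functors do not increase it.

In a DG category $\mathscr E$, an *infinite homotopy equivalence* between $a$ and $b$ consists of the following elements, for $k\ge1$:

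- $t_k\in\mathscr E(a,b)_\Lambda$ and $t'_k\in\mathscr E(b,a)_\Lambda$, of degree $2-2k$;
- $s_k\in\mathscr E(a,a)_\Lambda$ and $s'_k\in\mathscr E(b,b)_\Lambda$, of degree $1-2k$.

They must satisfy
$$dt_k=\sum_{i+j=k}(s_it_j-t_is'_j),\qquad ds_k+\sum_{i+j=k+1}t_it'_j=\delta_{k1}e+\sum_{i+j=k}s_is_j,\tag{1}$$
and the same equations with primed and unprimed letters exchanged. The *Hofer infinite distance* $\rho_\infty(a,b)$ is the infimum of the $\epsilon$ for which such elements exist with
$$v(t_k),\,v(t'_k)\ge-(k-\tfrac12)\epsilon,\qquad v(s_k),\,v(s'_k)\ge-k\epsilon .$$
For sets $U,U'$ of objects, $\rho(U,U')$ and $\rho_\infty(U,U')$ denote Hausdorff distances.

### Distance between categories

A *gluing* of small DG categories $\mathscr C_1,\mathscr C_2$ is a DG category $\mathscr C$ with object set $\operatorname{Ob}\mathscr C_1\sqcup\operatorname{Ob}\mathscr C_2$, together with DG functors $\mathscr C_i\to\mathscr C$ that are the inclusions on objects. Each map $V=\mathscr C_i(a,b)\to V'=\mathscr C(a,b)$ must preserve $v$. It must also be an *almost cochain homotopy equivalence*: for every $\epsilon>0$ and every finitely generated subcomplex $W\subset V'$, there is a filtration-preserving $\kappa:W\to V'$ with
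$$\kappa(W\cap V)=0,\qquad (d\kappa+\kappa d-T^\epsilon)W\subset V.\tag{2}$$

The distance $d_{{\rm GH},\infty}(\mathscr C_1,\mathscr C_2)$ is the infimum of $\rho_\infty(\operatorname{Ob}\mathscr C_1,\operatorname{Ob}\mathscr C_2)$ over all gluings. The categories are *equivalent* if some gluing gives the value $0$. Here $\rho_\infty$ is measured in the completion of $\mathscr C$. Completing can only decrease it, so we never need to complete.

An $A_\infty$ category $\mathcal A$ is compared with DG categories through a *DG model*. This is a small DG category $\mathscr D$ with a functor $\mathcal A\to\mathscr D$ that is a homotopy equivalence on morphism complexes and essentially surjective on $H^0$. Our estimates hold for every DG model.

### The two inputs from Floer theory

Call a category *minimal* if its morphism spaces are free of finite rank and $\mathfrak m_1\equiv0$ modulo $\Lambda_+$. We use the canonical model of the Fukaya category [FOOO, §5.4]. It is minimal, and it is homotopy equivalent to the de Rham model, so the two have the same DG models.

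Write $[L]$ for the set of objects $(L,b)$, where $b$ is a bounding cochain of $L$. For a tuple put $[\mathbf L]=\bigcup_i[L_i]$.

**Fact A (the Fukaya category is well defined).** *A finite transversal set $S$, with auxiliary data $\Xi$, has a minimal category $\mathfrak F(S,\Xi)$ with object set $\bigsqcup_{L\in S}[L]$. For $S\subset S'$ and any $\Xi,\Xi'$ there is a strictly unital comparison functor $\mathfrak F(S,\Xi)\to\mathfrak F(S',\Xi')$. It maps each $[L]$ bijectively onto $[L]$, and its linear terms are bijective. Any two composites of comparison functors with the same source and target are naturally isomorphic.*

See [F25, §3 and §§13–14]. Compare [FOOO, Theorem A] and [AJ, §11] for algebras, and [AFOOO] for another construction. The sources treat $S=S'$ and give an isomorphism of curved canonical models that is canonical up to homotopy. On inserting bounding cochains, homotopic functors become naturally isomorphic. For $S\subset S'$ one restricts $\Xi'$ to $S$. Auxiliary data, and the homotopies between them, restrict to $S$ because operations among members of $S$ involve only polygons with boundary on $S$.

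**Fact B (Hofer estimate,** [F25, Theorem 15.5]**).** *If $\varphi$ is Hamiltonian and $L,\varphi(L)\in S$, then $\rho\big((L,b),(\varphi(L),\varphi_*b)\big)\le\|\varphi\|_{\rm Hof}$.*

Applying this to $\varphi$ and $\varphi^{-1}$ gives, for tuples with entries in $S$,
$$\rho([\mathbf L],[\mathbf L'])\le d_{\rm Hof}(\mathbf L,\mathbf L').\tag{3}$$

The paper [F25] is written for compact $X$. As in [F21], we use the same foundations for tame $X$. Nothing below distinguishes the two cases.

## 3. Cones

Let $f:a\to b$ be closed of degree $0$ in a DG category. Let $E(f)$ be the algebra of $2\times2$ matrices of morphisms over $\Lambda$, with rows and columns indexed by $a,b$. A matrix $Z$ has degree $n$ if its entries have degrees $\left(\begin{smallmatrix}n&n-1\\ n+1&n\end{smallmatrix}\right)$, and $v(Z)$ is the least valuation of an entry. Put
$$DZ=\begin{pmatrix}1&0\\0&-1\end{pmatrix}dZ-\hat fZ+(-1)^nZ\hat f,\qquad \hat f=\begin{pmatrix}0&f\\0&0\end{pmatrix}.$$
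This makes $E(f)$ a DG algebra. When the cone of $f$ exists, $E(f)$ is its endomorphism algebra over $\Lambda$. In odd degrees,
$$D\begin{pmatrix}s&t\\-t'&-s'\end{pmatrix}=\begin{pmatrix}ds+ft'&dt-sf+fs'\\ dt'&ds'+t'f\end{pmatrix}.\tag{4}$$

We consider elements $y_k\in E(f)$ of degree $1-2k$, for $k\ge1$, that satisfy
$$Dy_k=\delta_{k1}+\sum_{i+j=k}y_iy_j.\tag{5}$$
Up to sign, these are Shamash's equations for higher homotopies [Sh]. Encoding an equivalence by a contraction of its cone is also classical; see [Dr].

**Lemma 1.**

(a) *If $f$ is an $\epsilon$-isomorphism, there is $h\in E(f)$ with $Dh=1$ and $v(h)\ge-2\epsilon$. Conversely, if $Dh=1$ and $v(h)\ge-\epsilon$, then $f$ is an $\epsilon$-isomorphism.*

(b) *If $f$ is an $\epsilon$-isomorphism, then (5) has a solution with $v(y_k)\ge-(4k-2)\epsilon$.*

(c) *If (5) has a solution with $v(y_k)\ge-k\epsilon$, then $\rho_\infty(a,b)\le\epsilon$.*

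*In particular $\rho_\infty\le4\rho$.*

*Proof.* (a) Choose a closed $t'$ and elements $s,s'$, all of valuation at least $-\epsilon$, with $ds+ft'=e_a$ and $ds'+t'f=e_b$. Put $h_0=\left(\begin{smallmatrix}s&0\\-t'&-s'\end{smallmatrix}\right)$. By (4), $Dh_0=1+\Theta$ with $\Theta$ strictly upper triangular. Thus $\Theta^2=0$, $D\Theta=0$ and $v(\Theta)\ge-\epsilon$. Take $h=h_0(1-\Theta)$. The converse is read off from (4).

(b) Let $c_0=1$ and $c_{k-1}=\sum_{i+j=k}c_{i-1}c_{j-1}$ for $k\ge2$; these are the Catalan numbers. With $h$ as in (a), put
$$y_k=c_{k-1}\,h^{2k-1}.$$
Since $h$ is odd and $Dh=1$, we have $D(h^{2k-1})=h^{2k-2}$. So (5) is the Catalan recursion.

(c) Put $t_1=f$ and write $y_k=\left(\begin{smallmatrix}s_k&t_{k+1}\\-t'_k&-s'_k\end{smallmatrix}\right)$. By (4), the four entries of (5), together with $df=0$, are the equations (1) and their primed versions. Multiplying every $t_k$ by $T^{-\epsilon/2}$ and every $t'_k$ by $T^{\epsilon/2}$ preserves these equations and gives the required bounds. ∎

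A functor $F$ is *fully faithful* if each linear term $F_1$ is a chain homotopy equivalence. It is *almost fully faithful* if each $F_1$ is an $\epsilon$-isomorphism in the homotopy category of complexes, for every $\epsilon>0$. Both properties are preserved by composition and by natural isomorphism.

**Lemma 2.** *Let $J_i:\mathscr C_i\to\mathscr E$, $i=1,2$, be almost fully faithful DG functors from small DG categories. There is a gluing in which $\rho_\infty(a,b)\le\rho_\infty(J_1a,J_2b)$ for all $a\in\mathscr C_1$ and $b\in\mathscr C_2$.*

*Proof.* Let $\mathscr C_0=\mathscr C_1\sqcup\mathscr C_2$, with zero morphisms between the two parts. Let $J:\mathscr C_0\to\mathscr E$ be given by $J_1$ and $J_2$. Let $\Lambda_0[\xi]$ be the contractible DG algebra with $\deg\xi=-1$, $\xi^2=0$ and $d\xi=1$. Define
$$\mathscr C(a,b)=\mathscr E(Ja,Jb)\oplus\big(\mathscr C_0(a,b)\otimes\Lambda_0[\xi]\big),$$
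with componentwise composition.

The map $z\mapsto(Jz,z\otimes1)$ is a DG functor $\mathscr C_0\to\mathscr C$. On each morphism space it is split injective as a graded map, so it preserves $v$. Its cokernel is isomorphic to the cone of $J:\mathscr C_0(a,b)\to\mathscr E(Ja,Jb)$.

Suppose $a,b$ lie in the same $\mathscr C_i$. By Lemma 1(a), applied to complexes, $T^\epsilon$ has a null-homotopy $\bar\kappa$ on this cokernel for every $\epsilon>0$. Let $p$ be the projection to the cokernel and $\sigma$ a graded section of $p$. Then $\kappa=\sigma\circ\bar\kappa\circ p$ satisfies (2) on all of $\mathscr C(a,b)$.

Finally, an infinite homotopy equivalence in $\mathscr E$ lifts to $\mathscr C$ with the same bounds. In the second component, take $s_1=e_a\otimes\xi$, $s'_1=e_b\otimes\xi$ and all other terms zero. ∎

## 4. Modules

**Lemma 3.** *If a functor $F:\mathcal B\to\mathcal B'$ is almost fully faithful on a class $U$ of objects, then it is so on the $\rho$-closure of $U$.*

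*Proof.* Let $a,b$ lie in the closure. Choose $\epsilon$-isomorphisms $a'\to a$ and $b\to b'$ with $a',b'\in U$. Composition with them, and with their images under $F$, gives the vertical maps in
$$\begin{array}{ccc}\mathcal B(a,b)&\xrightarrow{F_1}&\mathcal B'(Fa,Fb)\\ \downarrow&&\downarrow\\ \mathcal B(a',b')&\xrightarrow{F_1}&\mathcal B'(Fa',Fb').\end{array}$$
The square commutes up to a chain homotopy given by $F_2$. The vertical maps are $2\epsilon$-isomorphisms in the homotopy category, because $\mathfrak m_2$ is associative up to chain homotopy. The bottom map is an $\epsilon$-isomorphism. So the top map is a $5\epsilon$-isomorphism. ∎

Let $\operatorname{Mod}\mathcal A$ be the DG category of lattice-valued $A_\infty$ modules, with structure maps
$$\mathcal A(a_0,a_1)\otimes\dots\otimes\mathcal A(a_{k-1},a_k)\otimes M(a_k)\to M(a_0),\qquad k\ge0.$$
No unitality is imposed on modules. The usual degree shifts and Koszul signs are understood. This category has direct sums and cones, and its $H^0$ is triangulated. Let $Y:\mathcal A\to\operatorname{Mod}\mathcal A$, $Yc=\mathcal A(\cdot,c)$, be the Yoneda functor.

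The next lemma is standard; compare [F02] and [Se, §§1–2]. We recall the arguments because we need them over $\Lambda_0$.

**Lemma 4.**

(a) *$Y$ is fully faithful. In particular $\mathcal A$ has a DG model.*

(b) *Let $G:\mathcal A\to\mathcal B$ be fully faithful, and let $R_G=G^*\circ Y:\mathcal B\to\operatorname{Mod}\mathcal A$ be the functor $b\mapsto\mathcal B(G\,\cdot,b)$. Then $R_G\circ G\simeq Y$. If $\mathcal B$ is a DG category, $R_G$ is a DG functor.*

(c) *Let $\mathcal A$ be minimal. Let $\Phi:\mathcal A\to\operatorname{Mod}\mathcal Q$ be a functor with every $\Phi(a)(q)$ free of finite rank. There is a DG functor $\Phi_!:\operatorname{Mod}\mathcal A\to\operatorname{Mod}\mathcal Q$ with $\Phi_!\circ Y\simeq\Phi$.*

*Proof.* (a) The cone of $Y_1:\mathcal A(c,c')\to\operatorname{Hom}(Yc,Yc')$ consists of multilinear maps on strings of morphisms ending at $c$, including the empty string. By strict unitality, inserting $e_c$ as the last argument contracts it.

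(b) The components of $G$ define a natural transformation $Y\to R_G\circ G$. At an object $c$ it is a module map whose linear terms are $G_1$. So its cone is objectwise contractible. Regard objectwise contractions as a pre-morphism $\kappa$ of the cone. Then $d\kappa=1-\eta$, where $\eta$ is closed and has no linear term. The series $\sum\eta^j$ is finite on each string, and $\kappa\sum\eta^j$ contracts the cone.

Pullback $G^*$ is always a DG functor, and $Y$ is one when $\mathfrak m_k=0$ for $k\ge3$.

(c) Take the tensor product with the bimodule $\Phi$:
$$\Phi_!M=\bigoplus_{k\ge0}\ \bigoplus_{a_0,\dots,a_k}\Phi(a_0)\otimes\mathcal A(a_0,a_1)\otimes\dots\otimes\mathcal A(a_{k-1},a_k)\otimes M(a_k),$$
with the bar differential. Its values are sums of copies of the $M(a)$, so they are lattices. Pre-morphisms act on final segments of strings, which makes $\Phi_!$ a DG functor.

Applying $\Phi$ to whole strings defines a natural transformation $\Phi_!\circ Y\to\Phi$. Its cone at $c$ is the sum over all strings ending at $c$, where the empty string contributes the submodule $\Phi(c)$. Let $\kappa$ append $e_c$ to a string. By strict unitality, $d\kappa$ preserves $\Phi(c)$, acts there as $\Phi_1(e_c)$, and induces the identity on the quotient. Since $[\Phi_1(e_c)]=1$, the exact morphism $d\kappa$ is invertible in $H^0$. So the cone is contractible. ∎

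**Lemma 5** (cf. [AI, GV, IK]). *If $\rho(M_n,M_{n+1})<2^{-n}$ for all $n$ in $\operatorname{Mod}\mathcal A$, then $M_n$ converges to a module $M$.*

*Proof.* Choose $2^{-n}$-isomorphisms $f_n:M_n\to M_{n+1}$. Let $M$ be the telescope, that is, the cone of $1-f$ on $\bigoplus M_n$. Fix $n$ and put $r=2^{1-n}$. Up to isomorphism in $H^0$, deleting the terms before $M_n$ does not change $M$, and $M_n$ is the telescope of the constant sequence.

The composites $M_n\to M_m$, for $m\ge n$, are $r$-isomorphisms, and so is their direct sum $u$. They induce a map of telescopes $w:M_n\to M$. Its cone is the cone of an endomorphism of $\operatorname{Cone}(u)$.

By Lemma 1(a), $T^{2r}$ kills $\operatorname{Cone}(u)$ in $H^0$. By the exact triangle, $T^{2r}$ times the identity of $\operatorname{Cone}(w)$ factors through $\operatorname{Cone}(u)$. So $T^{4r}$ kills $\operatorname{Cone}(w)$. By Lemma 1(a) again, $\rho(M_n,M)\le4r$. ∎

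## 5. Countable sets of Lagrangians

Let $P$ be a countable transversal set. Choose finite sets $S_1\subset S_2\subset\cdots$ with union $P$, taking a single set if $P$ is finite. Choose data $\Xi_n$ and comparison functors between consecutive categories $\mathfrak F(S_n,\Xi_n)$.

We replace these categories, one at a time, by isomorphic minimal categories $\mathcal A_n$, so that the comparison functors become inclusions of full subcategories. Suppose $\mathcal A_n$ is defined, with comparison functor $C:\mathcal A_n\to\mathfrak F(S_{n+1},\Xi_{n+1})$. Use the object map and the linear term of $C$ to identify the objects and morphism spaces of $\mathcal A_n$ with their images. Put $\Psi_1=\mathrm{id}$. For $k\ge2$, put $\Psi_k=C_k$ on strings in $\mathcal A_n$ and $\Psi_k=0$ on all other strings.

Then $\Psi$ is an automorphism of the tensor coalgebra. Pulling back the $A_\infty$ structure along it defines $\mathcal A_{n+1}$. This category contains $\mathcal A_n$ because $C$ is a functor. It is strictly unital because the $\Psi_k$ with $k\ge2$ vanish on units.

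Define $\mathfrak F(P)=\bigcup\mathcal A_n$. It is minimal, and (3) holds in it.

**Lemma 6.** *Let $P\subset P'$ be countable transversal sets. For any choices in the two constructions, there is a fully faithful functor $\mathfrak F(P)\to\mathfrak F(P')$ that maps $[L]$ onto $[L]$ for each $L\in P$.*

*Proof.* Fact A gives comparison functors $G^n:\mathcal A_n\to\mathfrak F(P')$ and natural isomorphisms $G^n\to G^{n+1}|_{\mathcal A_n}$. We construct functors $F^n$ with natural isomorphisms $F^n\to G^n$, such that $F^{n+1}$ extends $F^n$. The extension step is a filtered version of a standard argument [Se, §1].

Put $F^1=G^1$. Given $F^n$, write $G=G^{n+1}$ and compose to obtain $\theta:F^n\to G|_{\mathcal A_n}$. For each new object $a$, put $Fa=Ga$ and $\theta_0(a)=e_{Ga}$. For $k\ge1$, put $\theta_k=0$ on strings that involve a new object. The condition that $\theta$ be closed reads
$$\sum\pm\,\mathfrak m\big(F(\cdots),\dots,F(\cdots),\theta(\cdots),G(\cdots),\dots,G(\cdots)\big)=\sum\pm\,\theta\big(\cdots,\mathfrak m(\cdots),\cdots\big).\tag{6}$$

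On a string $\mathbf z$ of length $k$ ending at $a$, the only term of (6) containing $F_k$ is $\mathfrak m_2(F_k(\mathbf z),\theta_0(a))$. The map $\mathfrak m_2(\cdot,\theta_0(a))$ is a homotopy equivalence between finite free complexes whose differentials vanish modulo $\Lambda_+$. It is therefore bijective modulo $\Lambda_+$, hence bijective. So (6) determines the $F_k$ recursively, and on $\mathcal A_n$ it returns $F^n$.

To see that $F$ is a functor, let $B_k$ be the failure of the functor equation in length $k$. Apply the differential of pre-natural transformations to (6). By the $A_\infty$ relations, all terms cancel except
$$\sum\pm\,\mathfrak m(F,\dots,F,B,F,\dots,F,\theta,G,\dots,G)=0 .$$
If $B_j=0$ for $j<k$, this says $\mathfrak m_2(B_k(\mathbf z),\theta_0(a))=0$, so $B_k=0$.

Thus $F^{n+1}=F$ satisfies the functor equations. It is naturally isomorphic to $G$, so it is unital on cohomology and fully faithful. The union of the $F^n$ is the required functor. ∎

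**Lemma 7.** *Let $\mathcal X$ be any countable set of Lagrangians, and let $\mathcal O$ be the union of their Hamiltonian orbits. There is a countable transversal set $Q$, dense in $\mathcal O$, whose members are transversal to all members of $\mathcal X$.*

*Proof.* Compactly supported Hamiltonians form a separable space in the sup norm, so $\mathcal O$ is separable. Take a dense sequence $L_j$ in which each term occurs infinitely often.

The Hamiltonian vector fields of finitely many functions span $TX$ along $L_j$. By Sard's theorem, the flow of almost every small linear combination makes $L_j$ transversal to any given countable set of Lagrangians. So we can choose inductively $L'_j$ within $1/j$ of $L_j$, transversal to $\mathcal X$ and to $L'_1,\dots,L'_{j-1}$. Put $Q=\{L'_j\}$. ∎

## 6. Existence and uniqueness of the limit

**Definition.** A small DG category $\mathscr D$ is a *Floer limit at* $x\in\overline{\mathfrak{Lag}^K}$ if there exist

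- a countable transversal set $P$ and tuples $\mathbf P^n\in P^K$ converging to $x$,
- a DG category $\mathscr E$ containing $\mathscr D$ as a full subcategory, and
- a fully faithful functor $G:\mathfrak F(P)\to\mathscr E$, for some choice of $\mathfrak F(P)$,

such that $\rho(G[\mathbf P^n],\operatorname{Ob}\mathscr D)\to0$.

**Theorem 8.**

(a) *Every $x$ has a Floer limit.*

(b) *For $\mathbf L\in\mathfrak{Lag}^K_{\rm trans}$, every DG model of $\mathfrak F(\mathbf L)$ is a Floer limit at $\mathbf L$.*

(c) *If $\mathscr D,\mathscr D'$ are Floer limits at $x,x'$, then $d_{{\rm GH},\infty}(\mathscr D,\mathscr D')\le4\,d_{\rm Hof}(x,x')$. If $x=x'$, they are equivalent.*

*Proof.* (a) Apply Lemma 7 to the entries of a sequence representing $x$. This gives a countable transversal set $P$ and tuples $\mathbf P^n\in P^K$ with $d_{\rm Hof}(\mathbf P^n,x)<2^{-n-1}$. Take $\mathscr E=\operatorname{Mod}\mathfrak F(P)$ and $G=Y$.

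Consider all sequences $a_n\in[\mathbf P^n]$ with $\rho(a_n,a_{n+1})<2^{-n}$. For each one, Lemma 5 gives a limit of $Ya_n$, which is a nonzero module. Let $\mathscr D$ be the full subcategory on these limits. By (3), every object of $[\mathbf P^n]$ occurs in such a sequence. Hence $\rho(Y[\mathbf P^n],\operatorname{Ob}\mathscr D)\le2^{1-n}$.

(b) Let $P$ be the set of entries of $\mathbf L$, and take $\mathbf P^n=\mathbf L$ and $\mathscr E=\mathscr D$.

(c) Let $(P,\mathbf P^n,\mathscr E,G)$ be the data for $\mathscr D$, and use primes for $\mathscr D'$. Let $Q$ be given by Lemma 7 for $\mathcal X=P\cup P'$, and fix $\mathcal Q=\mathfrak F(Q)$. We map both limits into $\operatorname{Mod}\mathcal Q$.

The set $P\cup Q$ is transversal. Lemma 6 gives fully faithful functors
$$\mathfrak F(P)\xrightarrow{\ F\ }\mathfrak F(P\cup Q)\xleftarrow{\ I\ }\mathcal Q .$$
By Lemma 4(a) and (b), $R_I$ is fully faithful on the image of $I$. That image is dense by (3). So $R_I$ is almost fully faithful by Lemma 3, and hence so is
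$$\Phi=R_I\circ F:\mathfrak F(P)\to\operatorname{Mod}\mathcal Q .$$
Since $\mathfrak F(P\cup Q)$ is minimal, Lemma 4(c) applies to $\Phi$. Consider the DG functor
$$J=\Phi_!\circ R_G:\ \mathscr E\to\operatorname{Mod}\mathfrak F(P)\to\operatorname{Mod}\mathcal Q .$$
By Lemma 4, $J\circ G\simeq\Phi_!\circ Y\simeq\Phi$. So $J$ is almost fully faithful on the image of $G$. By Lemma 3 it is almost fully faithful on $\mathscr D$.

Let $\mathbf Q\in Q^K$. Using $R_I\circ I\simeq Y$ and (3), we get
$$\rho(JG[\mathbf P^n],Y[\mathbf Q])=\rho(R_IF[\mathbf P^n],R_II[\mathbf Q])\le d_{\rm Hof}(\mathbf P^n,\mathbf Q).$$
Put $U=J(\operatorname{Ob}\mathscr D)$. Construct $J':\mathscr E'\to\operatorname{Mod}\mathcal Q$ and $U'=J'(\operatorname{Ob}\mathscr D')$ in the same way. Letting $n\to\infty$ gives
$$\rho(U,Y[\mathbf Q])\le d_{\rm Hof}(x,\mathbf Q),\qquad\rho(U',Y[\mathbf Q])\le d_{\rm Hof}(x',\mathbf Q).\tag{7}$$
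Letting $\mathbf Q\to x$ gives $\rho(U,U')\le d_{\rm Hof}(x,x')$.

By Lemmas 2 and 1, there is a gluing of $\mathscr D$ and $\mathscr D'$ in which
$$\rho_\infty(\operatorname{Ob}\mathscr D,\operatorname{Ob}\mathscr D')\le\rho_\infty(U,U')\le4\,d_{\rm Hof}(x,x').\tag{8}$$
When $x=x'$, this gluing is an equivalence. ∎

**Proof of parts 1 and 2 of the Main Theorem.** Let $\mathscr D_x$ be the completion of any Floer limit at $x$. By (b) and (c), for any auxiliary data and any DG models,
$$d_{{\rm GH},\infty}(\mathfrak F(\mathbf L^n),\mathscr D_x)\le4\,d_{\rm Hof}(\mathbf L^n,x)\to0 .$$
No transversality between different $\mathbf L^n$ is needed. Every system of choices produces a Floer limit at $x$, and any two of these are equivalent by (c). ∎

## 7. The Lipschitz constant is 1

The factor $4$ disappears because Hamiltonian isotopies can be subdivided.

**Lemma 9.** *Let $a_0,\dots,a_N$ be objects of a DG category with finite direct sums. If $\rho(a_{i-1},a_i)<\epsilon$ for all $i$, then $\rho_\infty(a_0,a_N)\le(N+3)\epsilon$.*

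*Proof.* Choose $\epsilon$-isomorphisms $f_i:a_{i-1}\to a_i$ with $\epsilon$-inverses $g_i$. Put
$$A=\bigoplus_{i=1}^Na_{i-1},\qquad B=\bigoplus_{i=1}^Na_i,\qquad f=\bigoplus f_i:A\to B,\qquad g=\bigoplus g_i .$$
Let $\nu:A\to B$ send the $(i+1)$-st summand identically to the $i$-th, and vanish on the first.

In $H^0$ we have $f-T^\epsilon\nu=f(1-g\nu)$, and $g\nu$ is nilpotent. So $f-T^\epsilon\nu$ is an $\epsilon$-isomorphism, and Lemma 1(b) applies to it. Rescaling the $i$-th summands of $A$ and $B$ by $T^{i\epsilon}$ identifies $E(f-T^\epsilon\nu)$ with $E(f-\nu)$. This changes valuations by at most $(N-1)\epsilon$. Hence (5) has a solution in $E(f-\nu)$ with
$$v(y_k)\ge-(4k+N-3)\epsilon\ge-k(N+3)\epsilon .$$

Row and column operations over $\Lambda_0$ turn $f-\nu$ into $(f_1\cdots f_N)\oplus e_c$, where $c=a_1\oplus\dots\oplus a_{N-1}$. So we may regard the $y_k$ as elements of $E=E((f_1\cdots f_N)\oplus e_c)$. Let $\pi\in E$ be the closed idempotent that projects to $a_0$ and $a_N$. Then $\pi E\pi=E(f_1\cdots f_N)$. The element $\kappa=\left(\begin{smallmatrix}0&0\\-e_c&0\end{smallmatrix}\right)$ satisfies
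$$D\kappa=1-\pi,\qquad\kappa^2=\pi\kappa=\kappa\pi=0 .$$

We transfer the solution to $\pi E\pi$ by the homological perturbation formula. With an even formal variable $u$, put $y=\sum u^ky_k$, so that (5) reads $Dy=u+y^2$. Put $z=y+y\kappa y+y\kappa y\kappa y+\cdots$. The Leibniz rule gives
$$Dz=(1+z\kappa)(u+y^2)(1+\kappa z)-z(1-\pi)z=u(1+z\kappa)(1+\kappa z)+z\pi z .$$
Therefore $D(\pi z\pi)=u\pi+(\pi z\pi)^2$, which is (5) in $\pi E\pi$.

The coefficient of $u^k$ in $z$ is a finite sum of words $y_{k_1}\kappa\cdots\kappa y_{k_j}$ with $\sum k_i=k$. Its valuation is thus at least $-k(N+3)\epsilon$. Apply Lemma 1(c). ∎

**Proof of part 3.** Keep the notation of the proof of Theorem 8(c). Let $d_{\rm Hof}(x,x')<r'<r$ and $N\ge2$. For large $n$, the entries of $\mathbf P^n$ are carried to those of $\mathbf P'^n$ by Hamiltonian isotopies of length less than $r'$. Cut each isotopy into $N$ pieces of equal length, and approximate the intermediate Lagrangians by members of $Q$. This gives a chain
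$$x,\ \mathbf Q^1,\ \dots,\ \mathbf Q^{N-1},\ x'$$
with consecutive distances less than $r/N$.

By (3) and (7), consecutive sets in $U,Y[\mathbf Q^1],\dots,Y[\mathbf Q^{N-1}],U'$ are at distance less than $r/N$. Lemma 9 gives $\rho_\infty(U,U')\le(N+3)r/N$. Let $N\to\infty$ and $r\to d_{\rm Hof}(x,x')$. Then (8) holds with $1$ in place of $4$. ∎

## 8. A remark on the meaning of uniqueness

This section is not used above. It shows that part 2 cannot be strengthened to say that any two $d_{{\rm GH},\infty}$-limits are equivalent, even for a constant sequence.

Let $L=(S^2\times S^4)\#(S^2\times S^4)$ be the zero section of $T^*L$. It is exact and formal, and it has no odd cohomology. For a rank two lattice $V$, let
$$A(V)=\Lambda_0\oplus V\oplus V^*\oplus\Lambda_0$$
in degrees $0,2,4,6$, with the pairing of $V$ and $V^*$ as the only nontrivial product. Then $A(\Lambda_0^2)=H^*(L;\Lambda_0)$ is a one-object DG model of $\mathfrak F(L)$.

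Let $\alpha=\sum_{n\ge1}T^{1-1/n}$ in the field of Hahn series. Let $V$ consist of the elements of $\Lambda+\Lambda\alpha$ with $v\ge0$, and put $A'=A(V)$. Since $V/\Lambda_+V=\mathbb R$, the module $A'$ is not free.

*The distance is zero.* The element $1$ and a tail of $\alpha$, rescaled to have valuation $0$, span a free module $V_\epsilon$. If the tail starts late enough, then $T^\epsilon V\subset V_\epsilon\subset V$. So $A=A(V_\epsilon)\cong A(\Lambda_0^2)$ satisfies $T^\epsilon AA'\subset A\cap A'$. Glue $A$ and $A'$ using $\{z:zAA'\subset A\cap A'\}$ as the morphism space in both directions. The elements $t_1=t'_1=1$, with all other terms zero, give $\rho_\infty\le2\epsilon$.

*The categories are not equivalent.* Suppose a gluing had $\rho=0$. The embeddings in a gluing induce almost isomorphisms on cohomology [F21, §2]. So conjugation by an $\epsilon$-isomorphism would give an isomorphism $A_\Lambda\to A'_\Lambda$ that changes valuations by at most $\epsilon$. The algebras are commutative, so this map does not depend on the chosen $\epsilon$-isomorphism. It would therefore preserve valuations, and $A'$ would be free, a contradiction.

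## References

- [ABC] G. Ambrosioni, P. Biran, O. Cornea, *Approximability for Lagrangian submanifolds*, arXiv:2601.12506.
- [AFOOO] M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Quantum cohomology and split generation in Lagrangian Floer theory*, arXiv:2606.12257.
- [AGV] M. Abouzaid, Y. Groman, U. Varolgunes, *Fukaya category with supports*, arXiv:2609.35565.
- [AI] T. Asano, Y. Ike, *Completeness of derived interleaving distances and sheaf quantization of non-smooth objects*, arXiv:2201.02598.
- [AJ] M. Akaho, D. Joyce, *Immersed Lagrangian Floer theory*, J. Differential Geom. 86 (2010); arXiv:0803.0717.
- [BCZ] P. Biran, O. Cornea, J. Zhang, *Triangulation, persistence, and Fukaya categories*, Mem. Eur. Math. Soc. 28 (2026).
- [Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).
- [F02] K. Fukaya, *Floer homology and mirror symmetry II*, Adv. Stud. Pure Math. 34 (2002).
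- [F21] K. Fukaya, *Gromov–Hausdorff distance between filtered $A_\infty$ categories 1: Lagrangian Floer theory*, arXiv:2106.06378.
- [F25] K. Fukaya, *Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor*, SIGMA 21 (2025), 031; arXiv:1706.02131.
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian intersection Floer theory: anomaly and obstruction*, AMS/IP, 2009.
- [GV] S. Guillermou, C. Viterbo, *The singular support of sheaves is $\gamma$-coisotropic*, Geom. Funct. Anal. 34 (2024).
- [IK] Y. Ike, T. Kuwagaki, *Microlocal categories over Novikov rings*, arXiv:2307.01561.
- [Se] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, EMS, 2008.
- [Sh] J. Shamash, *The Poincaré series of a local ring*, J. Algebra 12 (1969).
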